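# A short proof of the classification of fi-permutable varieties of monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusev and Vernikov classified the varieties of monoids on whose free objects all fully invariant congruences permute. We give a short, self-contained proof of this theorem and of its "almost" version. We also give direct proofs of the two substantial results that the original proof imports: the theorem that the subvarieties of the variety $\mathbf K$ form a chain, and the monoid case of the Pastijn–Petrich–Reilly theorem.

## 1. Statement and background

A variety of monoids is *fi-permutable* if any two fully invariant congruences on any of its free objects permute. It is *almost fi-permutable* if this holds for the fully invariant congruences contained in the least semilattice congruence.

We write $1$ for the empty word, $\mathbf V\{\Sigma\}$ for the subvariety of $\mathbf V$ defined by $\Sigma$, and $\mathbf V^\delta$ for the dual of $\mathbf V$. The classification involves three families of identities.

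**Swap identities.** Let $a=a_1\cdots a_k$ and $b=b_1\cdots b_l$ be words over $\{x,y\}$ such that $ab$ contains both letters. Then $\langle a|b\rangle$ denotes
$$a_1t_1\cdots a_kt_k\;xy\;t'_1b_1\cdots t'_lb_l\approx a_1t_1\cdots a_kt_k\;yx\;t'_1b_1\cdots t'_lb_l .$$
Put
$$\sigma_1=\langle 1|xy\rangle,\quad \sigma_2=\langle xy|1\rangle,\quad \sigma_3=\langle x|y\rangle,$$
$$\alpha_1=\langle 1|xxy\rangle,\quad \alpha_2=\langle 1|xyx\rangle,\quad \alpha_3=\langle 1|yxx\rangle,$$
and let $\beta_i$ be the dual of $\alpha_i$.

**c-identities.** These are the identities
$$\ell\,xy\,t\,m\,x\,r\,y\approx \ell\,yx\,t\,m\,x\,r\,y,$$
where $0\le k\le n$, $\ell=z_1t_1\cdots z_kt_k$, $m=z_{k+1}t_{k+1}\cdots z_nt_n$, and $r$ is an ordering of $z_1,\dots,z_n$. Their duals are the *d-identities*. The c-identity with $n=0$ is
$$\kappa:\quad xytxy\approx yxtxy.$$

**w-identities.** These are the identities
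$$\ell\,x\,r\,x\,m\approx \ell\,x^2\,r\,m,$$
where $n\ge1$, $\ell=z_1t_1\cdots z_nt_n$, $m=t_{n+1}z_{n+1}\cdots t_{2n}z_{2n}$, and $r$ is an ordering of $z_1,\dots,z_{2n}$ with $z_1,\dots,z_n$ in the odd positions.

Define
$$\begin{aligned}
\mathbf A&=\operatorname{var}\{x^2\approx x^3,\ x^2y\approx yx^2\},\\
\mathbf K&=\operatorname{var}\{x^2y\approx x^2yx,\ xyx\approx xyx^2,\ x^2y^2\approx y^2x^2\},\\
\mathbf P_n&=\operatorname{var}\{x^n\approx x^{n+1},\ x^ny\approx yx^n,\ x^2y\approx xyx\},\\
\mathbf N&=\mathbf A\{xyxzx\approx x^2yz,\ \sigma_2,\ \sigma_3\},\\
\mathbf Q_{i,j}&=\mathbf A\{\sigma_3,\ \alpha_k\ (k\ne i),\ \beta_k\ (k\ne j),\ \text{all c- and d-identities}\},\\
\mathbf R&=\mathbf A\{\sigma_1,\ \sigma_2,\ \text{all w-identities}\}.
\end{aligned}$$
For a word $u$, let $S(u)$ be the Rees quotient of the free monoid by the ideal of words that are not factors of $u$. Put $e_k=xt_1x\cdots t_{k-1}x$. Let $\mathbf D_\infty$ be the self-dual variety generated by $S(xy)$ and all $S(e_k)$ with $k\ge2$.

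**Theorem 1** (Gusev–Vernikov [5, Theorem 1.1]). *A variety of monoids is fi-permutable if and only if it is a group variety, or a variety of idempotent monoids, or is contained in one of*
$$\mathbf D_\infty\vee\mathbf N,\ \ \mathbf D_\infty\vee\mathbf N^\delta,\ \ \mathbf K,\ \ \mathbf K^\delta,\ \ \mathbf P_n,\ \ \mathbf P_n^\delta,\ \ \mathbf Q_{i,j},\ \ \mathbf R\qquad(n\ge1,\ 1\le i,j\le3).\tag{1}$$

**Theorem 2** ([5, Theorem 1.2]). *A variety of monoids is almost fi-permutable if and only if it is completely regular or is contained in one of the varieties* (1).

### The previous proof

To my knowledge, the only previous proof is that of [5]. Besides its own case analyses, it uses:

- the theorem that the subvarieties of $\mathbf K$ form a chain, proved in Sections 3 and 6 of the memoir [4] and still quoted from there in later work [3];
- the theorem of Pastijn [8] and Petrich–Reilly [9] on completely regular semigroups;
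- earlier results on identity bases and on three non-modular subvariety lattices.

### What is new

The statements are not new; the contribution is the proof. It uses none of the results just listed and cites no lemma of [5]. Its only prerequisites are Birkhoff's equational logic and the textbook facts stated in Section 3. There are four main simplifications.

1. The chain theorem for $\mathbf K$ follows from one transfer lemma and a two-case induction (Section 4).
2. The four separate permutability proofs for $\mathbf P_n$, $\mathbf D_\infty\vee\mathbf N$, $\mathbf Q_{i,j}$ and $\mathbf R$ become applications of one lemma on merging linear orders (Section 5).
3. The completely regular case is a short induction on the number of letters (Section 3).
4. Necessity is proved from explicit words, without computing any subvariety lattice (Section 6).

Several ideas are borrowed. Isoterms and blocks are standard tools; see [4, 7]. Our ranks are a variant of the depth of a letter in [4], and the chain (4) is modelled on the identities found there. The reduction to similar words in Section 5 and several test words in Section 6 are adapted from [5]. The merging lemma is a familiar idea from the synchronization of traces; compare [1]. The induction on prefixes in Section 3 goes back to Green and Rees [2] and Polák [10].

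## 2. Words and identities

We write $u\approx_{\mathbf X}v$ if $\mathbf X$ satisfies $u\approx v$. The *content* of a word is its set of letters. For a set $Z$ of letters, $u_Z$ is obtained from $u$ by deleting the letters of $Z$, and the *restriction* $u(Z)$ by deleting all other letters. Both operations preserve identities.

Let $\mathbf{SL}$ be the variety of semilattice monoids. A variety contains $\mathbf{SL}$ exactly when its identities preserve content. Otherwise it satisfies some identity $x^n\approx1$ and is a group variety.

Say that $\mathbf X$ and $\mathbf Y$ *permute* if
$$u\approx_{\mathbf X}w\approx_{\mathbf Y}v\quad\Longrightarrow\quad u\approx_{\mathbf Y}w^*\approx_{\mathbf X}v\ \text{ for some word }w^*.\tag{2}$$
Taking converses of relations shows that this condition is symmetric in $\mathbf X$ and $\mathbf Y$. Comparable varieties permute.

The fully invariant congruences on a $\mathbf V$-free monoid are those induced by subvarieties of $\mathbf V$, and letters not occurring in $uv$ can be deleted from $w^*$. Hence $\mathbf V$ is fi-permutable if and only if any two of its subvarieties permute. Likewise, a variety containing $\mathbf{SL}$ is almost fi-permutable if and only if any two of its subvarieties containing $\mathbf{SL}$ permute.

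To *apply* an identity $f\approx f'$ is to replace a factor $\varphi(f)$ by $\varphi(f')$, or conversely, where $\varphi$ is a substitution. A set of words is *$\mathbf V$-stable* if it is a union of $\approx_{\mathbf V}$-classes. A $\mathbf V$-stable set that is closed under applications of $\sigma$ is $\mathbf V\{\sigma\}$-stable. A word $u$ is an *isoterm* for $\mathbf V$ if $\{u\}$ is $\mathbf V$-stable. Factors of isoterms are isoterms.

A letter of a word is *simple* if it occurs once, and *multiple* otherwise. The simple letters cut the word into possibly empty *blocks*. A word is *block-linear* if no letter repeats within a block. Two block-linear words are *similar* if they differ only by permutations within blocks.

When an identity is applied, its simple letters may stand for arbitrary words. Thus:

- $\sigma_1$ interchanges two adjacent non-last occurrences of letters;
- $\sigma_2$ interchanges two adjacent non-first occurrences;
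- $\sigma_3$ interchanges a non-first occurrence and an adjacent non-last occurrence.

For the same reason, $\langle a|b\rangle$ implies $\langle a'|b'\rangle$ when $a,b$ are subsequences of $a',b'$, and $\sigma_1$ implies $\kappa$.

Let $\mathbf X\subseteq\mathbf A$. We say that $x$ *collapses* in $u$ if $u\approx_{\mathbf X}x^2u_x$. This property depends only on the $\approx_{\mathbf X}$-class of $u$, and it holds whenever $x^2$ is a factor of $u$.

**Lemma 2.1.** *Let $\mathbf X\subseteq\mathbf A$ and $k\ge2$.*

*(a) If $e_k$ is not an isoterm, then every letter with at least $k$ occurrences in a word collapses in it.*

*(b) If $e_k$ is an isoterm and $u\approx_{\mathbf X}v$, then $u$ and $v$ have the same content and the same sequence of simple letters. A letter that occurs exactly $k$ times in $u$, in $k$ different blocks, occurs in $v$ once in each corresponding block and nowhere else.*

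*Proof.* (a) It suffices to show that $x$ collapses in $e_k$. If $xy$ is not an isoterm, then $\mathbf X$ satisfies $x\approx x^2$ or $xy\approx yx$. In either case it is commutative, and the claim is clear.

Otherwise $\mathbf X$ satisfies $e_k\approx x^{n_0}t_1x^{n_1}\cdots t_{k-1}x^{n_{k-1}}$ with some $n_i\ne1$. We are done if some $n_i\ge2$. If not, substitute $t_ix$ for $t_i$ whenever $i\geq1$ and $n_i=0$, and multiply by $x$ on the left if $n_0=0$. The right side becomes $e_k$, and the left side acquires a factor $x^2$.

(b) The first assertion holds because $xy$ is an isoterm. For the second, choose simple letters separating the consecutive occurrences of the given letter $x$ in $u$. The restriction of $u$ to these letters and $x$ is a copy of $e_k$, so $v$ has the same restriction. Thus $x$ occurs exactly $k$ times in $v$, in different blocks. The choice of separators was arbitrary, and the roles of $u,v$ are now symmetric. So a simple letter lies between the $i$th and $(i+1)$th occurrences of $x$ in $u$ if and only if it does so in $v$. This determines the blocks containing $x$. ∎

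Let $d(\mathbf X)$ be the supremum of the $k\ge2$ for which $e_k$ is an isoterm, with $d(\mathbf X)=1$ if there are none. If $d(\mathbf X)\ge2$, Lemma 2.1(b) shows that a similarity class is $\mathbf X$-stable whenever no letter occurs more than $d(\mathbf X)$ times in its words.

## 3. Completely regular varieties

A variety is completely regular if and only if it satisfies $x\approx x^{n+1}$ for some $n\geq1$. We use the following standard facts [6, Chapters 2–4]. A completely regular semigroup is a semilattice of completely simple semigroups, and its $\mathcal H$-classes are groups. In a completely simple semigroup, $a\mathrel{\mathcal R}ab\mathrel{\mathcal L}b$.

Write $\mathcal R_{\mathbf X}$ and $\mathcal L_{\mathbf X}$ for Green's relations between words, evaluated in the $\mathbf X$-free monoid. They are preserved by substitutions. For completely regular $\mathbf X$, the facts above give the following statement and its dual:
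$$\text{a word is $\mathcal R_{\mathbf X}$-related to each of its prefixes that has the same content.}\tag{3}$$

**Proposition 3.1.** *Any two varieties that contain $\mathbf{SL}$ and satisfy $x\approx x^{n+1}$ permute.*

*Proof.* We prove (2) for all such pairs at once, by induction on the size of the common content $C$ of $u,w,v$. The case $C=\varnothing$ is trivial. We first find a word $a$ of content $C$ with
$$u\mathrel{\mathcal R_{\mathbf Y}}a\mathrel{\mathcal R_{\mathbf X}}v.$$

Suppose some two $\mathcal R_{\mathbf X}$-related words have the first occurrences of two letters in opposite orders. Restrict to these two letters and substitute for them any two words of equal content. By (3), those two words are $\mathcal R_{\mathbf X}$-related. So $a=u$ works. If the same happens for $\mathbf Y$, take $a=v$.

Otherwise the shortest prefixes of $u,w,v$ with content $C$ end in the same letter. Write them as $u_0x$, $w_0x$, $v_0x$. Consider the relation between words $c,d$ given by
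$$ct\mathrel{\mathcal R_{\mathbf X}}dt,\quad\text{where $t$ is a letter not occurring in $cd$}.$$
It is an equivalence that contains $\approx_{\mathbf X}$ and preserves content. It is closed under substitutions and left multiplication. It is also closed under right multiplication by a word $p$, since we may substitute $pt'$ for $t$, with $t'$ a new letter. Hence it equals $\approx_{\mathbf X_0}$ for a variety $\mathbf X_0$ with $\mathbf{SL}\subseteq\mathbf X_0\subseteq\mathbf X$. Define $\mathbf Y_0$ in the same way.

By (3), $u_0\approx_{\mathbf X_0}w_0\approx_{\mathbf Y_0}v_0$. Induction gives $u_0\approx_{\mathbf Y_0}a_0\approx_{\mathbf X_0}v_0$, and $a=a_0x$ works.

Dually, there is a word $b$ of content $C$ with $u\mathrel{\mathcal L_{\mathbf Y}}b\mathrel{\mathcal L_{\mathbf X}}v$. Then $e=(ab)^n$ is the identity element of the $\mathcal H$-class of $u$ modulo $\mathbf Y$, and of the $\mathcal H$-class of $v$ modulo $\mathbf X$. The words $eue$, $ewe$, $eve$ are $\mathcal H$-related to $e$ in both varieties. Therefore
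$$w^*=(eue)(ewe)^{n-1}(eve)$$
satisfies $w^*\approx_{\mathbf Y}eue\approx_{\mathbf Y}u$ and $w^*\approx_{\mathbf X}eve\approx_{\mathbf X}v$. ∎

## 4. The subvarieties of K form a chain

Two rules hold in $\mathbf K$.

**(K1)** An occurrence of a letter that is preceded by two other occurrences of it may be inserted or deleted. Indeed, $xyxz\approx xyx^2z\approx xyx^2zx\approx xyxzx$.

**(K2)** If every letter of $a$ occurs at least twice in $pa$, and every letter of $b$ at least twice in $pb$, then $pab\approx pba$. Indeed, (K1) gives $pab\approx pa^2b^2\approx pb^2a^2\approx pba$.

In particular, $xyxy\approx xyyx\approx x^2y^2\approx y^2x^2\approx yxxy\approx yxyx$.

### Ranks

Write $h\,|\,s$ for the word $hs$ with a marked cut. Let $M_0$ be the whole alphabet, and define recursively:

- $s_j$ is the longest prefix of $s$ whose letters all lie in $M_j$;
- $M_{j+1}$ is the set of letters occurring at least twice in $hs_j$.

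Thus $s_0=s$, and both sequences are non-increasing. The *rank* of a letter $x$ in $h\,|\,s$ is $\sup\{j:x\in M_j\}$, which may be $\infty$. Letters repeated in $h$ have rank $\infty$. Ranks do not change when $h$ is rearranged or altered by (K1).

A *ranked identity* is an identity $f\approx f'$, with $f'$ a rearrangement of $f$, in which each letter is assigned a *level* in $\{0,1,\dots,\infty\}$. An *instance* of it is an identity
$$p\,\varphi(f)\,s\approx p\,\varphi(f')\,s$$
such that, for each letter $x$ of $f$, every letter of $\varphi(x)$ has rank in $p\varphi(f)\,|\,s$ at least the level of $x$. A ranked identity is *valid* in $\mathbf X$ if all its instances hold in $\mathbf X$. Raising levels and deleting letters both preserve validity.

**Lemma 4.1 (transfer).** *Let $\mathbf X\subseteq\mathbf K$ satisfy $hs\approx h's$, where $h'$ is a rearrangement of $h$ and no letter occurs more than twice in $hs$. Give each letter of $h$ its rank in $h\,|\,s$ as its level. Then the ranked identity $h\approx h'$ is valid in $\mathbf X$.*

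*Proof.* Let $n$ be the largest finite rank of a letter of $h$, or $0$ if there is none. For $j<n$ we have $s_{j+1}\ne s_j$, since otherwise $M_{j+1}=M_{j+2}=\cdots$ and no letter would have rank $n$. Let $t_j$ be the letter following $s_{j+1}$ in $s$. It has rank $j$, so this is its only occurrence in $hs_j$.

Restrict $hs\approx h's$ to the letters of $h$ and the letters $t_j$. A retained letter of rank $0$ is simple, and one of rank $\infty$ occurs twice in $hs_n$. A retained letter of finite rank $j\ge1$ has its second occurrence in $s_{j-1}$ but beyond $s_j$. We therefore obtain
$$hT\approx_{\mathbf X}h'T,\qquad T=c_\infty\;t_{n-1}c_n\;t_{n-2}c_{n-1}\cdots t_0c_1,$$
where $c_j$ consists of second occurrences of retained letters of rank $j$. If $n=0$, then $T=c_\infty$.

Now take an instance $g\bar s\approx g'\bar s$, where $g=p\varphi(h)$ and $g'=p\varphi(h')$. Let $\bar s_j$ be the prefixes associated with $g\,|\,\bar s$. Extend $\varphi$ from the letters of $h$ to the $t_j$ by requiring
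$$\varphi(t_{n-1}\cdots t_j)=\bar s_j\qquad(0\le j<n).$$
For $1\le j\le n$, every letter of $\varphi(c_j)$ has rank at least $j$ in $g\,|\,\bar s$, so it occurs at least twice in $g\bar s_{j-1}$. Hence (K1) deletes all these factors $\varphi(c_j)$ from $g\varphi(T)\approx_{\mathbf X}g'\varphi(T)$. This leaves
$$gc\bar s\approx_{\mathbf X}g'c\bar s,\qquad c=\varphi(c_\infty).$$
When $n=0$, we get the same identity by multiplying by $\bar s$.

It remains to remove $c$. Let $q$ be the eventual value of $\bar s_j$. Every letter of $c$ or $q$ has rank $\infty$, and so occurs at least twice in $gq$. Every letter of $c$ occurs in $g$. Thus $gcq\approx gqc\approx gq$ by (K2) and (K1), and likewise for $g'$. Therefore $g\bar s\approx_{\mathbf X}g'\bar s$. ∎

### A chain of ranked identities

Consider the following ranked identities.

| Name | Identity | Levels |
|---|---|---|
| $\mathsf A_{k,l}$, $k\le l$ | $xy\approx yx$ | $x:k,\quad y:l$ |
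| $\mathsf B_k$ | $xy^2\approx y^2x$ | $x:k,\quad y:\infty$ |
| $\mathsf C_{k,l}$, $l\le k$ | $yzyx\approx yzxy$ | $x:k,\quad z:l,\quad y:\infty$ |

In the last two rows the rank condition on $y$ holds automatically. Within $\mathbf K$, the ranked identity $\mathsf C_{k,k}$ is equivalent to its special case $yyx\approx yxy$, because that case and (K1) give
$$yzyx\approx y(zyx)y\approx yy(zyx)\approx yy(zx)\approx y(zx)y.$$

For finite $k$, validity in a subvariety of $\mathbf K$ passes along the chain
$$\mathsf A_{k,k}\Rightarrow\mathsf A_{k,k+1}\Rightarrow\cdots\Rightarrow\mathsf A_{k,\infty}\Rightarrow\mathsf B_k\Rightarrow\mathsf C_{k,0}\Rightarrow\cdots\Rightarrow\mathsf C_{k,k}\Rightarrow\mathsf A_{k+1,k+1}.\tag{4}$$
All but three of these arrows just raise a level. We check the other three.

- $\mathsf A_{k,\infty}\Rightarrow\mathsf B_k$: substitute $y^2$ for $y$.
- $\mathsf B_k\Rightarrow\mathsf C_{k,0}$: we have $yzxy\approx yzxy^2\approx yzy^2x\approx yzyx$.
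- $\mathsf C_{k,k}\Rightarrow\mathsf A_{k+1,k+1}$: put $s=(t_{k-1}t_k)(t_{k-2}t_{k-1})\cdots(t_0t_1)$, with $s=1$ if $k=0$. The letter $t_k$ has rank $k$ in $(xy)^2t_k\,|\,s$. Hence
$$xy\,t_k\,xy\,s\approx(xy)^2t_ks\approx(yx)^2t_ks\approx yx\,t_k\,yx\,s\approx yx\,t_k\,xy\,s.$$
Both $x$ and $y$ have rank $k+1$ in $xy\,|\,t_kxys$, so Lemma 4.1 gives $\mathsf A_{k+1,k+1}$.

Lemma 4.1 applied to $xy\cdot xy\approx yx\cdot xy$ shows that $\mathsf A_{\infty,\infty}$ is valid in $\mathbf K$. By the first two arguments above, so are $\mathsf B_\infty$ and every $\mathsf C_{\infty,l}$. Thus any two ranked identities in the table are comparable under implication within $\mathbf K$.

**Lemma 4.2.** *Let $\mathbf X\subseteq\mathbf K$ have the word $x$ as an isoterm. Then every identity of $\mathbf X$ follows, within $\mathbf K$, from instances of the ranked identities in the table that are valid in $\mathbf X$.*

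*Proof.* By (K1), we may assume that no letter occurs more than twice on either side of the identity. Since $x$ is an isoterm, the two sides are then rearrangements of each other. Write them as $hs$ and $h's$, where $s$ is their longest common suffix. We use induction on $|h|$; the case $h=1$ is trivial. All ranks refer to $h\,|\,s$. By Lemma 4.1, every restriction of $h\approx h'$ is a valid ranked identity.

Interchanging the sides if necessary, we may assume that either the last letters of $h$ and $h'$ are both simple in $h$, or the last letter of $h'$ is multiple in $h$. Let $y$ be the last letter of $h'$. Write $h=qyr$ with $y$ not occurring in $r$; then $r\ne1$. It suffices to show that
$$q\,y\,r\,s\approx q\,r\,y\,s\tag{5}$$
is an instance of a valid ranked identity in the table. Indeed, the remaining identity $qrys\approx h's$ then holds in $\mathbf X$ and has a longer common suffix.

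*Case 1: both last letters are simple in $h$.* Then $r$ contains a letter that is simple in $h$. Choose such a letter $x$ of least rank. Its rank is least among all letters of $r$, since letters multiple in $h$ have rank $\infty$. Restriction to $x,y$ gives the valid ranked identity $yx\approx xy$, which has type $\mathsf A$. Substituting $r$ for $x$ gives (5).

*Case 2: $h=p\,y\,g\,y\,r$.* Let $k$ and $l$ be the least ranks of letters of $r$ and $g$ respectively, with $l=\infty$ if $g=1$. Then (5) is an instance of $\mathsf C_{k,\min(k,l)}$. We are done if $\mathsf B_k$ is valid, so assume it is not. In particular, $k$ is finite.

Let $a$ be a letter of $h$ of rank at most $k$; it is simple in $h$. For every other letter $b$ of $h$, the words $h(a,b)$ and $h'(a,b)$ begin with the same letter. Otherwise, substituting a square for $b$ and using (K1) would give $\mathsf B_k$.

Choose $x$ in $r$ of rank $k$. By the preceding paragraph, and because $h'$ ends in $y$, the restriction to $x,y$ is $yyx\approx yxy$. So $\mathsf C_{k,k}$ is valid. If $l<k$, also choose $z$ in $g$ of rank $l$. For the same reasons, the restriction to $x,y,z$ is $yzyx\approx yzxy$. So $\mathsf C_{k,l}$ is valid. ∎

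**Proposition 4.3.** *The subvarieties of $\mathbf K$ form a chain. Hence $\mathbf K$ is fi-permutable.*

*Proof.* For any two subvarieties, the sets of valid ranked identities in the table are nested. If $x$ is an isoterm for both, they are comparable by Lemma 4.2. A subvariety for which $x$ is not an isoterm is idempotent and therefore commutative. It is then trivial or equal to $\mathbf{SL}$, and $\mathbf{SL}$ lies in every nontrivial subvariety of $\mathbf K$. ∎

## 5. The remaining varieties in the list

Two linear orders *agree on* a graph if they order the two ends of each edge in the same way.

**Lemma 5.1 (merging).** *Let $G$ and $H$ be graphs on the same finite set. Suppose that every chordless cycle of $G\cup H$, triangles included, lies in $G$ or in $H$. Let $u,w,v$ be linear orders such that $u,w$ agree on $G$ and $w,v$ agree on $H$. Then some linear order $w^*$ agrees with $u$ on $H$ and with $v$ on $G$.*

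*Proof.* Orient $H$ by $u$ and $G$ by $v$. On common edges both orientations are that of $w$, so they are consistent. A shortest directed cycle would be chordless, and hence would lie in $G$ or in $H$. This is impossible. So the orientation is acyclic, and we take any linear extension of it. ∎

**Proposition 5.2.** *The variety $\mathbf P_n$ is fi-permutable.*

*Proof.* Let $u\approx_{\mathbf X}w\approx_{\mathbf Y}v$, where $\mathbf X,\mathbf Y\subseteq\mathbf P_n$ are nontrivial. Using $xyx\approx x^2y$, write each of the three words as a product of powers of distinct letters.

Let $k$ be least such that one of the two varieties, say $\mathbf X$, satisfies $x^k\approx x^{k+1}$. Exponents smaller than $k$ are the same in all three words. Let $D$ be the set of letters with exponent at least $k$, and put $p=u(D)$. Modulo $\mathbf X$, all powers $x^j$ with $j\ge k$ are equal and central. Hence
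$$u\approx_{\mathbf X}pw_D\approx_{\mathbf Y}pv_D\approx_{\mathbf X}v.$$
We may therefore assume that each letter has the same exponent, its *weight*, in all three words. The words are now just linear orders of their letters.

For $\mathbf Z\in\{\mathbf X,\mathbf Y\}$, let $G_{\mathbf Z}$ join two letters of weights $i,j$ when $x^iy^j\approx y^jx^i$ fails in $\mathbf Z$. Two orders give $\mathbf Z$-equivalent words exactly when they agree on $G_{\mathbf Z}$. In one direction, restrict to two letters. In the other, interchange adjacent inverted pairs one at a time.

The identity $x^iy^j\approx y^jx^i$ implies $x^{i+1}y^j\approx x^iy^jx\approx y^jx^{i+1}$. So an edge remains an edge when one end is replaced by a third vertex of no greater weight. A lightest vertex of a cycle in $G_{\mathbf X}\cup G_{\mathbf Y}$ is therefore adjacent to all other vertices of the cycle. Thus every chordless cycle is a triangle. Whichever graph contains the edge opposite a lightest vertex contains the whole triangle. Lemma 5.1 now gives (2). ∎

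Put
$$\mathbf O=\mathbf A\{\sigma_2,\sigma_3,\alpha_1,\alpha_2,\alpha_3\}.$$
Proposition 5.6 will show that $\mathbf O=\mathbf D_\infty\vee\mathbf N$. In the rest of this section, $\mathbf V$ is one of $\mathbf O$, $\mathbf Q_{i,j}$, $\mathbf R$.

**Lemma 5.3.** *Modulo $\mathbf V$, every letter that repeats within a block collapses.*

*Proof.* Let $u=p\,xqx\,s$, where all letters of $q$ are multiple in $u$. We use induction on $|q|$, so we may assume that $x$ does not occur in $q$. If a letter $y$ repeats in $q$, induction gives
$$u\approx y^2u_y,\qquad u_y\approx x^2u_{\{x,y\}},\qquad u_x\approx y^2u_{\{x,y\}}.$$
Hence $u\approx x^2u_x$.

Otherwise, call a letter of $q$ *left* if it occurs in $p$, and *right* if it does not. Right letters occur in $s$. In $\mathbf R$, a w-identity brings the two occurrences of $x$ together: substitute $1$ for some of the $z_i$ wherever left and right letters fail to alternate. In the other varieties, use $\sigma_3$ to put the left letters of $q$ before the right ones. Then use it to move the first $x$ past the left letters and the second $x$ past the right letters. ∎

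Fix a similarity class and one of its blocks $B$. Call a pair of occurrences in $B$ *critical* in the following cases:

- for $\mathbf R$: one is the last occurrence of its letter and the other is the first occurrence of its letter;
- for $\mathbf Q_{i,j}$: both are first occurrences or both are last occurrences, and no other block contains both letters;
- for $\mathbf O$: both are first occurrences, and each of the two letters occurs exactly twice.

If the letters $x,y$ of a critical pair share no other block, its *type* is $\langle a|b\rangle$, where $a$ and $b$ list the occurrences of $x,y$ before and after $B$. Otherwise $\mathbf V=\mathbf O$, and its type is $\kappa$. For $\mathbf Z\subseteq\mathbf V$, let $G_{\mathbf Z}$ be the graph on $B$ formed by the critical pairs whose type fails in $\mathbf Z$.

**Lemma 5.4.** *Two similar words are $\mathbf Z$-equivalent if and only if, in every block, they agree on $G_{\mathbf Z}$.*

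*Proof.* Suppose an identity between similar words reverses a critical pair. Restrict it to the two letters and to one simple letter between each two consecutive blocks in which they appear. The result is the type of the pair, up to an application of $\sigma_2$ in the case of $\kappa$. This proves "only if".

Conversely, we may sort each block by interchanging adjacent inverted pairs. So it suffices to show that $\mathbf Z$ can interchange any adjacent pair that is not an edge. Note that in $\mathbf O$ a non-first occurrence commutes with any adjacent occurrence of a multiple letter, by $\sigma_2$ or $\sigma_3$.

A critical pair is interchanged by its type. For $\kappa$, first bring the two later occurrences together, and afterwards move them back.

A noncritical pair is interchanged by $\sigma_1$ or $\sigma_2$ in $\mathbf R$, and by $\sigma_2$, $\sigma_3$ or some $\alpha_k$ in $\mathbf O$. In $\mathbf Q_{i,j}$, the identity $\sigma_3$ applies unless both occurrences are first or both are last. By duality, suppose both are first. Then, up to renaming, a later block contains a factor $xry$. Use $\sigma_3$ to move all first occurrences in $r$ to the right of this $y$. A c-identity now interchanges the pair, and we move those occurrences back. ∎

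**Proposition 5.5.** *The varieties $\mathbf O$, $\mathbf Q_{i,j}$ and $\mathbf R$ are fi-permutable.*

*Proof.* Let $\mathbf X,\mathbf Y\subseteq\mathbf V$ with $d(\mathbf X)\le d(\mathbf Y)$. If $d(\mathbf X)=1$, all multiple letters collapse modulo $\mathbf X$. By Lemma 2.1, either $\mathbf X\subseteq\mathbf Y$ or both varieties lie in $\mathbf P_2$, so they permute. Assume now that $d(\mathbf X)\ge2$, and let $u\approx_{\mathbf X}w\approx_{\mathbf Y}v$.

*Reduction to similar words.* Let $D$ be the set of letters that repeat within a block or occur more than $d(\mathbf X)$ times. By Lemma 2.1(b), this set is the same for $u,w,v$, and the words $u_D,w_D,v_D$ are similar. All letters of $D$ collapse modulo $\mathbf X$, by Lemmas 2.1(a) and 5.3.

Let $E\subseteq D$ consist of the letters that repeat within a block of $u$. Let $p$ be the product of their squares, and put $u'=u_E$. Insert the letters of $D\setminus E$ at the beginnings of the appropriate blocks of $w_D$ and $v_D$, in the same way in both, to obtain words $w',v'$ similar to $u'$. This insertion is a substitution followed by a left multiplication, so $w'\approx_{\mathbf Y}v'$. Each inserted letter occurs more than $d(\mathbf X)$ times and so collapses modulo $\mathbf X$. Hence
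$$u'\approx_{\mathbf X}w'\approx_{\mathbf Y}v',\qquad u\approx_{\mathbf V}pu',\qquad v\approx_{\mathbf X}pv'.$$
It therefore suffices to prove (2) for $u',w',v'$. By Lemma 5.4, we need only check the hypothesis of Lemma 5.1 for $G_{\mathbf X}$ and $G_{\mathbf Y}$ in each block.

*The variety $\mathbf O$.* The only types are $\sigma_1$ and $\kappa$, and $\sigma_1$ implies $\kappa$. So one graph contains the other.

*The variety $\mathbf Q_{i,j}$.* A cycle consists entirely of first occurrences or entirely of last occurrences. By duality, consider first occurrences. An edge between them has a type $\langle1|b\rangle$, where we may assume that $b$ begins with $x$. This type follows from neither of the two identities $\alpha_k$ with $k\neq i$. Excluding the corresponding subsequences, also with $x$ and $y$ interchanged, leaves
$$b\in\{x^ky:k\ge1\}\ \ (i=1),\qquad b\in\{xy,\,xyx\}\ \ (i=2),\qquad b\in\{xy^k:k\ge1\}\ \ (i=3).$$
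In each case the types form a chain under implication. So, on the first occurrences, one graph contains the other.

*The variety $\mathbf R$.* Both graphs are bipartite, with the last occurrences on one side and the first occurrences on the other. The types are $\langle x^k|y^l\rangle$. Let the weight of a vertex be the number of occurrences of its letter. An edge remains an edge when one end is replaced by a vertex on the same side of no greater weight.

In a cycle, a lightest vertex on one side is therefore adjacent to all vertices of the cycle on the other side. Thus every chordless cycle has length four. Whichever graph contains the edge joining a heaviest vertex on each side contains all four edges. ∎

**Proposition 5.6.** $\mathbf O=\mathbf D_\infty\vee\mathbf N$.

*Proof.* Put $\mathbf Z=\mathbf D_\infty\vee\mathbf N$. In $\mathbf N$, a letter with three occurrences collapses, so all $\alpha_k$ hold. In a nontrivial substitution instance of a defining identity of $\mathbf O$, both sides contain two adjacent occurrences of multiple letters. Both sides are therefore zero in $S(xy)$ and in each $S(e_k)$. Thus $\mathbf Z\subseteq\mathbf O$.

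Each $e_k$ is an isoterm for $S(e_k)$, so $d(\mathbf Z)=\infty$. The set $\{xytxy,\,xytyx\}$ is closed under the defining identities of $\mathbf N$. So $\kappa$ and $\sigma_1$ fail in $\mathbf Z$, and $G_{\mathbf Z}=G_{\mathbf O}$ in every block.

Let $u\approx_{\mathbf Z}v$. By Lemma 2.1(b), the set $E$ of letters that repeat within a block is the same for both words, and $u_E,v_E$ are similar. Lemma 5.4 gives $u_E\approx_{\mathbf O}v_E$. Lemma 5.3 then gives $u\approx_{\mathbf O}v$. ∎

**Sufficiency in Theorems 1 and 2.** By duality and the results above, all varieties in (1) are fi-permutable, and hence so are their subvarieties. Congruences on groups permute. Proposition 3.1 shows that the other completely regular varieties are almost fi-permutable. It also shows that idempotent varieties are fi-permutable, since all their nontrivial subvarieties contain $\mathbf{SL}$. ∎

## 6. Necessity

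Throughout this section, $\mathbf V$ is almost fi-permutable and contains $\mathbf{SL}$.

**Lemma 6.1.** *Let $u,w,v$ have the same content. Suppose that $u$ is an isoterm for $\mathbf V$ and that no application of $w\approx v$ changes $u$. Then $\mathbf V\{u\approx w\}$ satisfies $u\approx v$.*

*Proof.* Use (2) with $\mathbf X=\mathbf V\{u\approx w\}$ and $\mathbf Y=\mathbf V\{w\approx v\}$. The word $u$ is an isoterm for $\mathbf Y$, so $w^*=u$. ∎

Suppose $\mathbf V$ satisfies no identity $x^n\approx x^{n+1}$. Then its free monogenic monoid maps onto a cyclic group $\mathbb Z_p$ of prime order. This has two consequences.

- $\mathbf V$ is not fi-permutable. Indeed, $1\approx x^p$ holds in $\mathbb Z_p$, and $x^p\approx x$ holds in $\mathbf{SL}$. Since $1$ is an isoterm for $\mathbf{SL}$, condition (2) would give $1\approx x$ in $\mathbb Z_p$.
- $\mathbf V$ is completely regular. Otherwise $x$ is an isoterm, and Lemma 6.1 for $(x,x^{p+1},x^2)$ would give $x\approx x^2$ in $\mathbb Z_p$.

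For both theorems we may therefore assume that $\mathbf V$ satisfies $x^n\approx x^{n+1}$ for some $n$. If $x$ is not an isoterm, then $\mathbf V$ is idempotent. So **assume also that $x$ is an isoterm**. We must show that $\mathbf V$ lies in one of the varieties (1).

### Reduction to subvarieties of A

**Lemma 6.2.** *Either $\mathbf V$ lies in one of $\mathbf K,\mathbf K^\delta,\mathbf P_n,\mathbf P_n^\delta$, or $\mathbf V\subseteq\mathbf A$ and $xtx$ is an isoterm.*

*Proof.* Put $U=\{tx^k:k\ge2\}$ and $U^\delta=\{x^kt:k\ge2\}$. In each row of the table below, no application of $w\approx v$ changes $u$. The property in the last column passes from $\mathbf V$ to $\mathbf V\{u\approx w\}$ and excludes $u\approx v$. By Lemma 6.1, if $\mathbf V$ has that property, then $u$ is not an isoterm.

| $u$ | $w$ | $v$ | Property |
|---|---|---|---|
| $tx^2$ | $tx^3$ | $x^3t$ | $U$ is stable |
| $xtx$ | $x^2t$ | $tx^2$ | $U$ is stable |
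| $xy$ | $x^2y^2$ | $y^2x^2$ | all identities preserve the first letter |
| $xtx$ | $x^2t$ | $x^3t$ | $x^2$ is an isoterm |

The property in the third row would itself make $xy$ an isoterm. Hence $\mathbf V$ has an identity whose sides begin with different letters.

The sets $U$ and $U^\delta$ cannot both be $\mathbf V$-stable. If they were, $U$ would be stable for $\mathbf X=\mathbf V\{x^2t\approx xtx\}$, and $U^\delta$ for $\mathbf Y=\mathbf V\{xtx\approx tx^2\}$. Applying (2) to $x^2t\approx_{\mathbf X}xtx\approx_{\mathbf Y}tx^2$ would give a word in $U\cap U^\delta=\varnothing$.

By duality, assume that $U^\delta$ is not stable. Then $\mathbf V$ satisfies $x^kt\approx x^itx^j$ with $j\ge1$. Substituting $x^n$ for $x$ and multiplying by $x^n$ on the left gives
$$x^nt\approx x^ntx^n,\qquad\text{and hence}\qquad x^nt\approx x^ntx.\tag{6}$$

*Suppose $U$ is stable.* The first row gives $x^2\approx x^k$ for some $k>2$, so $x^2\approx x^3$. Then (6) gives $x^2t\approx x^2tx$. The second row gives $xtx\approx x^itx^j$ with $\max(i,j)\ge2$. The right side of this identity absorbs $x$ on the right, so $xtx\approx xtx^2$. Finally, take an identity whose sides begin with different letters $x,y$. Restrict it to these letters, substitute their squares, and apply $x^2t\approx x^2tx$. The result is $x^2y^2\approx y^2x^2$. Thus $\mathbf V\subseteq\mathbf K$.

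*Suppose $U$ is not stable.* Then (6) and its dual give $x^nt\approx tx^n$. If $x^2$ is an isoterm, the fourth row gives $xtx\approx x^2t$ or $xtx\approx tx^2$, so $\mathbf V$ lies in $\mathbf P_n$ or $\mathbf P_n^\delta$. Otherwise $\mathbf V\subseteq\mathbf A$. In that case either $xtx$ is an isoterm or, by Lemma 2.1(a), $\mathbf V\subseteq\mathbf P_n$. ∎

### Subvarieties of A

From now on, $\mathbf V\subseteq\mathbf A$ and $d(\mathbf V)\ge2$. "Holds" and "fails" refer to $\mathbf V$.

**Lemma 6.3.** *Let $W$ be a $\mathbf V$-stable set of words of the form $p\,\pi\,q$, where $p$ is fixed and $\pi$ is an ordering of $x,y,z$. Suppose $W$ is closed under two content-preserving identities $\sigma$ and $\tau$. Then the following cannot all be true.*

1. *$\mathbf V$-equivalent words in $W$ have the same $\pi$.*
2. *An application of $\sigma$ can change $\pi$ only by interchanging adjacent $x,y$. An application of $\tau$ never changes the relative order of $x,y$ in $\pi$.*
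3. *Some word in $W$ with $\pi=xyz$ is taken by $\sigma$ to a word $u$ with $\pi=yxz$, and by $\tau$ to a word $v$ with $\pi=xzy$.*

*Proof.* By (2), there is a word $w^*$ with $u\approx_{\mathbf V\{\tau\}}w^*\approx_{\mathbf V\{\sigma\}}v$. The first relation puts $y$ before $x$ in the factor $\pi$ of $w^*$. The second forces this factor to be $xzy$. ∎

In Steps 1–3, $W$ is a similarity class. It is closed under swap identities and $\kappa$, because they only interchange adjacent factors consisting of multiple letters. If such an application reverses two occurrences, then the two letters have further occurrences in the pattern that the identity prescribes. Note also that if some $\alpha_i$ fails, then $d(\mathbf V)\ge3$ by Lemma 2.1(a). So all three classes used below are $\mathbf V$-stable.

**Step 1. If $\sigma_3$ fails, then $\sigma_1$ and $\sigma_2$ hold.**

Suppose that $\sigma_1$ and $\sigma_3$ both fail. Take the similarity class of
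$$z\,t_1\,xyz\,t_2\,x\,t_3\,y,$$
with $\sigma=\sigma_1$ and $\tau=\sigma_3$. An identity reversing a pair in the block $\pi$ restricts to $\sigma_1$ or $\sigma_3$, so condition 1 of Lemma 6.3 holds. The identity $\sigma_1$ can reverse only the pair $x,y$, and $\sigma_3$ only pairs containing $z$. Both of the required interchanges are possible, so Lemma 6.3 is contradicted. The claim about $\sigma_2$ is dual.

**Step 2. At most one $\alpha_i$ fails. Dually, at most one $\beta_j$ fails.**

The identities $\alpha_1,\alpha_2,\alpha_3$ place a single later occurrence of one letter respectively after, between, and before two later occurrences of the other. Suppose that $\alpha_i$ and $\alpha_j$ fail, with $i\ne j$. Insert $x$ into the word $yy$ in the position given by $\alpha_i$, and insert $z$ in the position given by $\alpha_j$. Call the result $b_1b_2b_3b_4$. Take the similarity class of
$$xyz\;t_1b_1\,t_2b_2\,t_3b_3\,t_4b_4,$$
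with $\sigma=\alpha_i$ and $\tau=\alpha_j$.

An identity reversing a pair in the first block restricts to $\alpha_i$, $\alpha_j$ or $\sigma_1$. All three fail, since $\sigma_1$ implies $\alpha_i$. The identity $\alpha_i$ interchanges only $x,y$, and $\alpha_j$ interchanges only $y,z$. This contradicts Lemma 6.3.

**Step 3. If $\sigma_2$ holds and $\kappa$ fails, then every $\alpha_i$ holds.**

Suppose $\alpha_i$ fails. Let $(b_1,b_2,b_3)$ be $(z,z,xy)$, $(z,xy,z)$ or $(xy,z,z)$ for $i=1,2,3$ respectively. Take the similarity class of
$$xyz\;t_1b_1\,t_2b_2\,t_3b_3,$$
with $\sigma=\kappa$ and $\tau=\alpha_i$.

An identity reversing a pair in the first block restricts to $\alpha_i$ or, modulo $\sigma_2$, to $\kappa$. The identity $\kappa$ interchanges only $x,y$, since no other pair shares a later block. The identity $\alpha_i$ interchanges only pairs containing $z$, the only letter with three occurrences. This contradicts Lemma 6.3.

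**Step 4. If $\sigma_2$ fails, then every c-identity holds.**

Suppose a c-identity with parts $(\ell,m,r)$ fails. Form a c-identity $\sigma$ by appending a new factor $z't'$ to $\ell$ and the letter $z'$ to $r$. Form $\tau$ in the same way, but append $z't'$ to $m$. Both fail, because deleting the new letters gives back the original identity. Write their parts as $(\ell_1,m_1,r_1)$ and $(\ell_2,m_2,r_2)$, using disjoint sets of letters. Let $W$ consist of the six words
$$\ell_1\ell_2\;\pi\;t\;m_1m_2\;x\,r_1\,y\,r_2\,z .$$

Each of these words is an isoterm. Indeed, any equivalent word is similar to it. Adjacent letters of the last block have their first occurrences in different blocks, so reversing them would yield $\sigma_2$. Reversing a pair in $\pi$ would yield $\sigma$ or $\tau$ by restriction.

Consider an application of $\sigma$ that changes a word of $W$. No factor of length two occurs twice in this word, so each multiple letter of $\sigma$ is sent to at most one letter. The interchanged letters are adjacent first occurrences, so they lie in $\pi$. The part $r_1$ of $\sigma$ is sent onto the factor between their second occurrences, which is $r_1$, $r_2$ or $r_1yr_2$.

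The factor $r_1yr_2$ is too long. A map onto $r_2$ would be a bijection of letters, and it would preserve the number of letters whose first occurrence precedes the interchanged pair. But these numbers differ for $r_1$ and $r_2$. So $\sigma$ interchanges only $x,y$ in $\pi$. Likewise, $\tau$ interchanges only $y,z$. Both interchanges are possible when $\pi=xyz$, which contradicts Lemma 6.3.

**Step 5. If $\sigma_3$ fails, then every w-identity holds.**

By Step 1, $\sigma_1$ and $\sigma_2$ hold. For the parts $(\ell,r,m)$ of any w-identity,
$$\ell rm\ \text{ is an isoterm.}\tag{7}$$
Indeed, any equivalent word is similar to it, and reversing two adjacent letters of $r$ would yield $\sigma_3$.

Suppose some w-identity fails, and choose one with $|r|$ least. Then $x$ does not collapse in its left side $f=\ell xrxm$.

*The word $f$ is an isoterm.* Let $f\approx_{\mathbf V}g$. Then $g_x=\ell rm$ by (7), and $x$ is multiple in $g$ and does not collapse in it. If the occurrences of $x$ in $g$ were all in different blocks, then by Lemma 2.1 either $x$ would collapse or the same would be true in $f$. So two consecutive occurrences of $x$ lie in one block of $g$.

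If there were a third occurrence, one of these two would be neither first nor last. By $\sigma_1$ and $\sigma_2$ it could be moved next to the other, and $x$ would collapse. So there are exactly two occurrences.

By $\sigma_1$, the first $x$ can move right past first occurrences of other letters. By $\sigma_2$, the second $x$ can move left past second occurrences. Unless the two enclose all of $r$, these moves either make them adjacent or leave them around a proper factor of $r$ that begins with a letter of $\ell$ and ends with a letter of $m$. Then $x$ collapses, in the latter case by the minimality of $|r|$. Hence they enclose all of $r$, and $g=f$.

*Two independent w-identities.* Let $(\ell',r',m')$ be a copy of $(\ell,r,m)$ in new letters. Let $\omega_1$ and $\omega_2$ be the w-identities with left sides
$$f_1=\ell\ell'\,x\,rr'\,x\,mm',\qquad f_2=\ell'\ell\,x\,rr'\,x\,mm'.$$
Both words are isoterms. Indeed, (7) fixes the order of the letters other than $x$, and the restrictions to the two copies of $f$ fix the positions of $x$.

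No application of $\omega_2$ changes $f_1$. Such an application would send $x$ to a nonempty word. Since $f_1$ is square-free, it would map the left side $f_2$ into $f_1$, sending $xrr'x$ into a block. Only $x$ repeats within a block of $f_1$, so it would send $x$ to $x$ and $rr'$ onto $rr'$. No factor of length two repeats in $f_1$, so it would fix every letter of $rr'$. But the first occurrences of these letters are ordered differently in $f_1$ and $f_2$.

Thus $f_1$ is an isoterm for $\mathbf Y=\mathbf V\{\omega_2\}$. In the same way, $f_2$ is an isoterm for $\mathbf X=\mathbf V\{\omega_1\}$.

*These two varieties do not permute.* Take copies $\ell_ixr_ixm_i$ of $f_1$ for $i=0,1$, and of $f_2$ for $i=2$, that share only the letter $x$. Put $p=\ell_0\ell_1\ell_2$ and $q=m_1m_2m_0$. Then
$$u=p\,xr_1x\,r_0r_2\,q\ \approx_{\mathbf X}\ x^2p\,r_1r_0r_2\,q\ \approx_{\mathbf Y}\ p\,r_1r_0\,xr_2x\,q=v.$$
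By (2), there is a word $w^*$ with $u\approx_{\mathbf Y}w^*\approx_{\mathbf X}v$.

The word $u_x$ is an isoterm for $\mathbf V$ by (7). It remains one for $\mathbf Y$, because a w-identity cannot change a block-linear word. So $w^*_x=p\,r_1r_0r_2\,q$.

Restrict $u\approx_{\mathbf Y}w^*$ to the letters of copy 1. This shows that $x$ occurs exactly twice in $w^*$, with its first occurrence between $\ell_1$ and $r_1$. Restricting $w^*\approx_{\mathbf X}v$ to copy 2 places its second occurrence between $r_2$ and $m_2$. Consequently, the restriction of $u\approx_{\mathbf Y}w^*$ to copy 0 is
$$\ell_0\,x^2r_0\,m_0\approx_{\mathbf Y}\ell_0\,xr_0x\,m_0 .$$
This is impossible, since $f_1$ is an isoterm for $\mathbf Y$. Step 5 is proved.

### Conclusion of the proof

If $\sigma_3$ fails, Steps 1 and 5 give $\mathbf V\subseteq\mathbf R$. So suppose that $\sigma_3$ holds.

If all c- and d-identities hold, Step 2 gives $\mathbf V\subseteq\mathbf Q_{i,j}$ for some $i,j$.

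If some c-identity fails, then $\sigma_2$ holds by Step 4. Together, $\sigma_2$ and $\kappa$ imply every c-identity: move the last $y$ next to the last $x$, apply $\kappa$, and move it back. So $\kappa$ fails, and Step 3 gives $\mathbf V\subseteq\mathbf O=\mathbf D_\infty\vee\mathbf N$.

Dually, if some d-identity fails, then $\mathbf V\subseteq\mathbf D_\infty\vee\mathbf N^\delta$. This completes the proofs of Theorems 1 and 2. ∎

## References

1. V. Diekert and W. Vogler, *Local checking of trace synchronizability*, in: Mathematical Foundations of Computer Science 1988, Lecture Notes in Comput. Sci. 324, Springer, 271–279.
2. J. A. Green and D. Rees, *On semi-groups in which $x^r=x$*, Proc. Cambridge Philos. Soc. 48 (1952), 35–40.
3. S. V. Gusev, *Varieties of aperiodic monoids with commuting idempotents whose subvariety lattice is distributive*, Semigroup Forum 111 (2025), 653–749; arXiv:2308.11544.
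4. S. V. Gusev and B. M. Vernikov, *Chain varieties of monoids*, Dissertationes Math. 534 (2018), 1–73; arXiv:1707.05530.
5. S. V. Gusev and B. M. Vernikov, *Two weaker variants of congruence permutability for monoid varieties*, Semigroup Forum 103 (2021), 106–152; arXiv:2009.11494.
6. J. M. Howie, *Fundamentals of Semigroup Theory*, Clarendon Press, Oxford, 1995.
7. M. Jackson, *Finiteness properties of varieties and the restriction to finite algebras*, Semigroup Forum 70 (2005).
8. F. Pastijn, *Commuting fully invariant congruences on free completely regular semigroups*, Trans. Amer. Math. Soc. 323 (1991), 79–92.
9. M. Petrich and N. R. Reilly, *The modularity of the lattice of varieties of completely regular semigroups and related representations*, Glasgow Math. J. 32 (1990), 137–152.
10. L. Polák, *On varieties of completely regular semigroups I*, Semigroup Forum 32 (1985), 97–123.
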